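\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\begin{document}

\title{Anomalous Diffusion beyond Continuous-Time Random Walks:
The Full Range of Safe Memory Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two kinetic equations of Sokolov and Klafter have nonnegative solutions
when their memory kernel comes from a continuous-time random walk, that is,
when their Laplace symbol is a Bernstein function. We show that this
condition is not necessary, and we characterize all kernels which keep
probabilities nonnegative for every Markovian generator. They are the limits
of walks with a signed waiting-time distribution which has a nonnegative
$m$-th convolution power and whose first $m$ step-number probabilities are
nonnegative. The known theory is the case $m=1$. Every other kernel already
fails in any given harmonic potential. For a power-law kernel with a narrow
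spike at a late time, we find that the spike may asymptotically add $e^2$
times the local value of the kernel for arbitrary forces, and $2e^3$ times
this value for free motion in three dimensions. Both constants are sharp. The
same family contains, for every $d$, an equation which is valid in $d$
dimensions and produces negative probabilities in $d+1$.
\end{abstract}

{\bfseries
A diffusion equation with memory describes particles only if its solutions
stay nonnegative. The usual way to guarantee this is to derive the equation
from a random walk with waiting times, which makes the memory kernel a
monotone function. Here we determine how far one can go beyond this
construction. Single waiting times need not have a probability distribution,
as long as groups of several steps have one and finitely many inequalities
hold. All equations which are valid in arbitrary force fields are limits of
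this scheme, and in some of them the mean squared displacement temporarily
decreases. For free motion the range of validity is larger still, and it is
different in every spatial dimension.\par}

\bigskip

Einstein obtained the diffusion equation from independent displacements
made at regular intervals of time \cite{Einstein}. Random intervals lead to
the continuous-time random walk (CTRW) of Montroll and Weiss \cite{MW}, and
intervals with a power-law distribution lead to subdiffusion \cite{SM}. For a
general waiting-time density $\psi(t)$, Sokolov and Klafter \cite{SK} derived
two equivalent kinetic equations, the ``normal'' form
\begin{equation}
\int_0^t C(t-t')\frac{\partial}{\partial t'}P(x,t')\,dt'=\mathcal L_xP(x,t)
\label{normal}
\end{equation}
and the ``modified'' form
\begin{equation}
\frac{\partial}{\partial t}P(x,t)=\frac{d}{dt}\int_0^t\Phi(t-t')\,
\mathcal L_xP(x,t')\,dt'.
\label{modified}
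\end{equation}
Here $\mathcal L_x$ generates a Markov process, $C(t)=\int_t^\infty\psi$ is
the probability of no step up to time $t$, and $\Phi(t)$ is the density of
steps. They showed that the solutions are nonnegative for every nonnegative,
nonincreasing $C$, and noted that a CTRW always has $\Phi\ge0$. We ask for
the full range of kernels which give nonnegative solutions.

Let us make the question precise. With a tilde denoting the Laplace
transform, both equations are determined by the symbol
$\varphi(u)=u\tilde C(u)=1/\tilde\Phi(u)$. We assume only that $\varphi(u)>0$
for $u>0$. As in Ref.~\cite{SK}, the equations are understood as
$\varphi\tilde P-(\varphi/u)P(x,0)=\mathcal L_x\tilde P$, with the solution
\begin{equation}
\tilde P(x,u)=\int_0^\infty W(x,\tau)\tilde T(\tau,u)\,d\tau,\qquad
\tilde T(\tau,u)=\frac{\varphi(u)}{u}\,e^{-\tau\varphi(u)}.
\label{sub}
\end{equation}
Here $W(x,\tau)$ is the distribution of the Markov process at the
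operational time $\tau$.

By Bernstein's theorem, a function of $u>0$ is the transform of a nonnegative
measure exactly when it is completely monotone (CM). Sums, products, positive
mixtures and finite pointwise limits of CM functions are CM \cite{SSV}. The
solution is therefore called nonnegative if $\int f(x)\tilde P(x,u)dx$ is CM
for all bounded continuous $f\ge0$. Normalization is automatic. Borrowing a
word from Ref.~\cite{Sokolov02}, we call a kernel \emph{safe} if the solution
is nonnegative for every Markovian generator and every starting point.

The standard sufficient condition is that $\varphi$ be a Bernstein function,
meaning that $\varphi'$ is CM. Apart from a possible term $\delta(t)$ in $C$,
this is the monotonicity condition of Ref.~\cite{SK}. It appears as complete
positivity in the theory of Volterra equations \cite{CN,Pruss}, and it
describes the scaling limits of CTRWs \cite{MS}. This condition or a stronger
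one underlies the general fractional calculus and its subordination
formulas \cite{Kochubei,MTM,SMC,KL}. The weaker requirement that $\tilde T$ be
CM is also known to suffice \cite{Sokolov02,MTM,CS}, see also \cite{BB}, but
we know of no earlier example which meets it without being Bernstein.

For free motion on a line it is enough that $\sqrt\varphi$ be Bernstein, and a
recent review states this as a requirement \cite{Angelani}. Some dependence
on dimension is known for wave-like equations. Fractional equations of order
between one and two lose positivity beyond one dimension \cite{Kemppainen},
and positivity results in viscoelasticity distinguish $d\le3$ from $d>3$
\cite{SH}.

To go beyond the Bernstein class we keep the Montroll--Weiss formulas but
allow $\psi$ to change sign. Let
\begin{equation}
\varphi(u)=\Lambda\,[1-\tilde\psi(u)],
\label{symbol}
\end{equation}
where $\Lambda>0$ and $\psi$ is a signed measure of finite total variation on
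$[0,\infty)$. Let $\psi^{*n}$ be its $n$-th convolution power and $F_n(t)$ the
mass of $\psi^{*n}$ on $[0,t]$, with $F_0=1$. The formal probability of making
$n$ steps is
\begin{equation}
\chi_n(t)=F_n(t)-F_{n+1}(t),\qquad
\tilde\chi_n=\frac{1-\tilde\psi}{u}\,\tilde\psi^{\,n},
\label{chi}
\end{equation}
and $C=\Lambda\chi_0$. Expanding the exponential in Eq.~(\ref{sub}) gives the
exact identity
\begin{equation}
\tilde T(\tau,u)=\Lambda e^{-\Lambda\tau}\sum_{n=0}^\infty
\frac{(\Lambda\tau)^n}{n!}\,\tilde\chi_n(u).
\label{poisson}
\end{equation}
We say that the symbol passes the \emph{test of order $m$} if it has a
representation (\ref{symbol}) with
\begin{equation}
\psi^{*m}\ge0\qquad\text{and}\qquad\chi_0\ge0,\ \dots,\ \chi_{m-1}\ge0.
\label{test}
\end{equation}
Since $\chi_{n+m}=\chi_n*\psi^{*m}$, all $\chi_n$ are then nonnegative. Hence
$\tilde T$ is CM and the kernel is safe. For $m=1$ the test says that $C$ is
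bounded, nonnegative and nonincreasing, and the limits of such symbols are
the Bernstein functions.

A simple example shows that $m=2$ already gives more. Take $\Lambda=1$ and
\[
\tilde\psi(u)=\tfrac17\left(2e^{-u}+2e^{-2u}-e^{-3u}+2e^{-4u}+2e^{-5u}\right).
\]
On successive unit intervals $7C(t)$ equals $7,5,3,4,2$ and then vanishes, so
the kernel is not monotone. However, $49\,\psi*\psi$ has the weights
$4,8,0,4,17,4,0,8,4$ at $t=2,\dots,10$. The function $49\chi_1$ equals
$14,24,9,23,33,16,12,12,4$ on the unit intervals from $t=1$ to $t=10$ and
vanishes elsewhere. This kernel is therefore safe.

Our first main result is that the tests (\ref{test}) account for all safe
kernels. \emph{For any positive symbol $\varphi$ the following properties are
equivalent:}
\begin{itemize}
\item[(a)] \emph{The kernel is safe.}
\item[(b)] \emph{The solutions are nonnegative, for all starting points, in
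one fixed harmonic potential,
$\mathcal L_xP=\partial_x^2P+\kappa\,\partial_x(xP)$ with $\kappa>0$.}
\item[(c)] \emph{The solution for free diffusion, $\mathcal L_x=\nabla^2$, is
nonnegative in every dimension.}
\item[(d)] \emph{$\tilde T(\tau,u)$ is CM in $u$ for every $\tau>0$.}
\item[(e)] \emph{$\varphi$ is the pointwise limit of a sequence of symbols,
each of which passes a test of some finite order.}
\end{itemize}
The relation between (a) and (d) is the usual subordination argument, and the
one between (c) and (d) is a form of Schoenberg's theorem on mixtures of
Gaussians \cite{Schoenberg}. The new parts are (b) and (e). We give the whole
proof.

Equation (\ref{sub}) shows that (d) implies (a), which contains (b) and (c).
To return to (d), we read the operational time off the position $X(\tau)$ of
the Markovian particle. In the harmonic potential $X(\tau)$ is
$x_0e^{-\kappa\tau}$ plus a centered Gaussian of variance at most $1/\kappa$.
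With $s(x)=\kappa^{-1}\ln(x_0/|x|)$ we thus have $s(X(\tau))\to\tau$ in
probability as $x_0\to\infty$. For free diffusion from the origin, the law of
large numbers gives the same with $s(x)=|x|^2/(2d)$ as $d\to\infty$.

In either case take $f(x)=q(s(x))$, where $q\ge0$ is continuous with compact
support in $(0,\infty)$. By dominated convergence,
\[
\int f(x)\tilde P(x,u)\,dx\ \longrightarrow\
\int_0^\infty q(\tau)\tilde T(\tau,u)\,d\tau .
\]
The right-hand side is a limit of CM functions and so is CM. Concentrating $q$
at a point gives (d). Property (e) also implies (d), by
Eq.~(\ref{poisson}) and passage to the limit.

Let us now show that (d) implies (e). Fix $\Lambda>0$ and put
$y(u)=\Lambda/[\Lambda+\varphi(u)]$, as in the Yosida approximation. The
functions
\[
\frac{(1-y)y^n}{u}=\int_0^\infty e^{-\Lambda\tau}
\frac{(\Lambda\tau)^n}{n!}\tilde T(\tau,u)\,d\tau,\qquad
\frac{y^n}{u}=\sum_{j\ge n}\frac{(1-y)y^j}{u}
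\]
are CM. In particular $Y(w)=y(\Lambda(1-w))$ is analytic for $|w|<1$. Write
$Z\succeq0$ if all Taylor coefficients of $Z(w)$ at $w=0$ are nonnegative.
The derivatives of a CM function alternate in sign, so
\begin{equation}
\frac{(1-Y)Y^n}{1-w}\succeq0,\qquad\frac{Y^n}{1-w}\succeq0\qquad(n\ge0).
\label{coeff}
\end{equation}

The second relation says that any power of $Y$ becomes nonnegative after one
summation of its coefficients. The idea is to share a damped version of this
summation equally among $m$ steps. For $0<\theta<1$ choose an integer
$m\ge(1-\theta)^{-2}$, write $Y_\theta(w)=Y(\theta w)$, and set
\[
\rho(w)=\theta\left(\frac{1-\theta}{1-\theta w}\right)^{1/m},\qquad
p(w)=Y_\theta(w)\rho(w).
\]
Equation (\ref{coeff}) gives at once
\begin{equation}
p^m=\theta^m(1-\theta)\frac{Y_\theta^m}{1-\theta w}\succeq0.
\label{pm}
\end{equation}

It remains to check the step-number probabilities. The coefficients $\rho_k$
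of $\rho$ are nonnegative and sum to $\theta$, and the binomial series shows
that $\rho_k\le1/m$ for $k\ge1$. Let
\[
R(w)=\frac{1-\theta w}{1-w}=1+(1-\theta)(w+w^2+\cdots).
\]
The constant term of $(1-\rho)R$ is positive, and for $k\ge1$ its $k$-th
coefficient is
\[
(1-\theta)(1-\rho_0-\dots-\rho_{k-1})-\rho_k\ \ge\ (1-\theta)^2-1/m\ \ge\ 0.
\]
Using $1-p=(1-Y_\theta)+(1-\rho)Y_\theta$ we obtain, for every $n\ge0$,
\begin{equation}
\frac{(1-p)p^n}{1-w}=\rho^nR\,\frac{(1-Y_\theta)Y_\theta^n}{1-\theta w}
+\rho^n\,(1-\rho)R\,\frac{Y_\theta^{n+1}}{1-\theta w}\succeq0.
\label{pn}
\end{equation}

Now define $\tilde\psi(u)=p(w)$ with $w=\Lambda/(\Lambda+u)$. The powers of
$w$ are transforms of probability distributions and $p$ is analytic for
$|w|<1/\theta$, so $\psi$ is a signed measure of finite total variation. Since
$(1-w)/u=1/(\Lambda+u)$ is CM, Eqs.~(\ref{pm}) and (\ref{pn}) show that
$\Lambda(1-\tilde\psi)$ passes the test of order $m$. For $\theta\to1$ we have
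$\rho(w)\to1$, and this symbol tends to
\[
\frac{\Lambda\varphi(u_\Lambda)}{\Lambda+\varphi(u_\Lambda)},\qquad
u_\Lambda=\frac{\Lambda u}{\Lambda+u}.
\]
This in turn tends to $\varphi(u)$ as $\Lambda\to\infty$. The function
$\varphi$ is continuous because $y$ is, and both limits are uniform on compact
subsets of $u>0$. A diagonal sequence gives (e) and completes the proof.

The place of the CTRW within the safe class can now be seen. The probability
that the operational time exceeds $\tau$ has the transform
$e^{-\tau\varphi}/u$. It is nondecreasing in $t$ for all $\tau$ exactly when
all $e^{-\tau\varphi}$ are CM, which is equivalent to $\varphi$ being
Bernstein \cite{SSV}. The Bernstein condition thus says that the operational
time can be chosen never to run backwards. For the other safe kernels it has
a proper distribution at each instant, but these distributions are not
ordered in $t$.

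Let us turn to power-law kernels and find how large a departure from
monotonicity they tolerate. Let $\psi_0$ be a nonincreasing, continuously
differentiable probability density on $[0,\infty)$, with $\psi_0'/\psi_0$
bounded and
\[
\psi_0(t)\sim a\,t^{-1-\alpha}\quad(t\to\infty),\qquad a>0,\quad0<\alpha<1.
\]
An example is $\alpha(1+t)^{-1-\alpha}$. To the CTRW kernel
$C_0(t)=\int_t^\infty\psi_0$ we add a spike of height $h\ge0$ at a late
time $t_0$:
\begin{equation}
C_h(t)=C_0(t)+b(t),\qquad b(t)=hB\!\left(\frac{t-t_0}{\sigma}\right),\qquad
\sigma=t_0^{-3}.
\label{spike}
\end{equation}
Here $B\ge0$ is a fixed smooth function supported in $[0,1]$, with maximum
$1$. This is Eq.~(\ref{symbol}) with $\Lambda=1$ and $\psi_h=\psi_0+g$, where
$g=-b'$.

Let $h_d$ be the supremum of those $h$ for which all heights in $[0,h]$ give a
nonnegative solution for free diffusion in $d$ dimensions. Define $h_\infty$
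in the same way by requiring the kernels to be safe. Our second main result
consists of three statements, \emph{valid for all sufficiently large $t_0$:}
\begin{itemize}
\item[(i)] \emph{The thresholds are finite and all different,}
\begin{equation}
h_1>h_2>h_3>\dots>h_\infty>0,\qquad\lim_{d\to\infty}h_d=h_\infty.
\label{cascade}
\end{equation}
\emph{In particular, for each $d$ some kernel (\ref{spike}) gives a
nonnegative solution in $d$ dimensions but not in $d+1$.}
\item[(ii)] \emph{For $3\le d\le\infty$ one has $h_d/C_0(t_0)\to c_d$ as
$t_0\to\infty$. The constants do not depend on $\psi_0$, $\alpha$ or $B$. They
are $c_\infty=e^2$ and}
\begin{equation}
\frac1{c_d}=\max_{r>0}\
\frac{r^\nu\left[\frac r2K_{\nu-1}(r)-K_\nu(r)\right]}{2^{\nu-1}\Gamma(\nu)},
\qquad\nu=\frac d2-1,
\label{cd}
\end{equation}
\emph{where $K_\nu$ is the modified Bessel function. In particular
$c_3=2e^3$.}
\item[(iii)] \emph{There is a constant $A$, independent of $t_0$, such that
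for $At_0^{-3}\le h\le h_\infty$ both $\psi_h$ and the density of steps
$\Phi_h$ take negative values. No positive power of the symbol of these safe
kernels is a Bernstein function.}
\end{itemize}
Since $h_\infty$ is of order $t_0^{-\alpha}$, the CTRW kernels occupy a
vanishing fraction of the safe interval $[0,h_\infty]$.

To prove these statements we write the solutions in the time domain. By
Eqs.~(\ref{sub}) and (\ref{poisson}), the density at distance $r>0$ from the
starting point is\footnote{One has
$|\chi_n^h(t)|\le(1+h)(t\sup|\psi_h|)^n/n!$, and the $W_n^{(d)}(r)$ are
bounded uniformly in $n$ for $r$ away from zero (for all $r$ if $d=1$ or
$d=\infty$). The series therefore converges absolutely, is continuous in
$(h,r,t)$, and has the transform (\ref{sub}) for large $u$. By uniqueness of
the Laplace transform and analytic continuation in $u$, nonnegativity as
defined above is the same as pointwise nonnegativity of the series.}
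\begin{equation}
P_d^h(r,t)=\sum_{n=0}^\infty\chi_n^h(t)\,W_n^{(d)}(r),
\label{series}
\end{equation}
where
\begin{equation}
W_n^{(d)}(r)=\int_0^\infty\frac{e^{-r^2/4\tau}}{(4\pi\tau)^{d/2}}\,
\frac{\tau^ne^{-\tau}}{n!}\,d\tau
=\frac{(r/2)^nK_{\nu-n}(r)}{(2\pi)^{d/2}\,r^\nu\,n!}.
\label{W}
\end{equation}
We include $d=\infty$ by setting $W_n^{(\infty)}(r)=r^ne^{-r}/n!$, so that
$P_\infty^h(r,t)=T(r,t)$. The superscript of $W_n$ is dropped when $d$ is
fixed. By continuity in $h$, the function $P_d^h$ is still nonnegative at
$h=h_d$ whenever $h_d$ is finite.

Three properties of the weights follow from these formulas. For $r\to\infty$,
$W_{n+1}/W_n\to\infty$. For $r\to0$ and $d\ge2$, $W_n/W_0\to0$ if $n\ge1$. For
fixed $r>0$, $W_n(r)$ is bounded by a constant times $(n+1)^{-1/2}$ if $d=1$,
and times $(n+1)^{-3/2}$ if $3\le d\le\infty$.

We also need some facts about the unperturbed walk. Its density $\psi_0$ lies
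between two positive multiples of $(1+t)^{-1-\alpha}$. From
$\psi_0*\psi_0(t)\le2\psi_0(t/2)$ we get $\psi_0^{*k}=O(\psi_0)$ for each
$k\ge1$. For $k\ge2$ this function vanishes at zero, and
\begin{equation}
(\psi_0^{*k})'=\psi_0(0)\psi_0^{*(k-1)}+\psi_0'*\psi_0^{*(k-1)}=O(\psi_0).
\label{deriv}
\end{equation}
Regularly varying tails add under convolution (\cite{Feller}, Sec.~VIII.8),
so $1-F_n^0\sim nC_0$ and $\chi_n^0\sim C_0$ as $t\to\infty$ for each fixed
$n$. Finally, Markov's inequality for a sum of $n+1$ waiting times, each cut
off at $t$, gives
\begin{equation}
\sum_{k\le n}\chi_k^0(t)=1-F_{n+1}^0(t)\le\frac{n+1}{t}\int_0^tC_0(t')\,dt'
\le A_0(n+1)C_0(t),
\label{markov}
\end{equation}
with $A_0$ independent of $n$ and $t$.

Let us estimate the effect of the spike. Put $\varepsilon=C_0(t_0)$ and
$H=t_0^{-\alpha/3}$. From now on $O$ and $o$ refer to $t_0\to\infty$. They are
uniform in $t$ and in $0\le h\le H$, and may depend on fixed convolution
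orders. We have
\[
\|b\|_1\le h\sigma,\qquad\|g\|_1=O(h),\qquad\|g\|_\infty=O(ht_0^3).
\]
For $0\le s\le t$ the ratio $\psi_0(t-s)/\psi_0(t)$ is at most a constant
times $(1+s)^{1+\alpha}$. Hence any function $f$ supported in $[t_0,kt_0]$,
with $k$ fixed, satisfies
\begin{equation}
|f|*\psi_0=O(t_0^{1+\alpha}\|f\|_1)\,\psi_0,\qquad
|f|=O(t_0^{1+\alpha}\|f\|_\infty)\,\psi_0.
\label{shift}
\end{equation}

We first show that a fixed number of steps removes the negative part of
$\psi_h$. Take $m=\lceil15/\alpha\rceil$ and $m\le n<2m$, and expand
$(\psi_0+g)^{*n}$ binomially. The terms containing $g$ vanish for $t\le t_0$.
By partial integration and Eqs.~(\ref{deriv}) and (\ref{shift}), they obey
\begin{align*}
g^{*j}*\psi_0^{*k}&=-b*g^{*(j-1)}*(\psi_0^{*k})'
=O(\sigma t_0^{1+\alpha})\,\psi_0\qquad(j\ge1,\ k\ge2),\\
g^{*(n-1)}*\psi_0&=O(H^{n-1}t_0^{1+\alpha})\,\psi_0,\\
g^{*n}&=O(H^nt_0^{4+\alpha})\,\psi_0.
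\end{align*}
All are $o(1)\psi_0$, because $H^m\le t_0^{-5}$ and $H^{m-1}\le t_0^{-4}$. On
the other hand, $\psi_0$ is nonincreasing, so
$\psi_0^{*n}(t)\ge\psi_0(t)F_{n-1}^0(t)\ge\psi_0(t)/2$ for $t\ge t_0$ when
$t_0$ is large. Thus $\psi_h^{*n}\ge0$ for $m\le n<2m$. Taking convolutions,
and using $\chi_0^h=C_h>0$, we find
\begin{equation}
\psi_h^{*n}\ge0,\qquad\chi_n^h\ge0\qquad\text{for all }n\ge m,\quad0\le h\le H.
\label{large}
\end{equation}

For small step numbers we integrate the same expansion:
\begin{equation}
F_n^h-F_n^0=-\sum_{j=1}^n\binom nj\,b*g^{*(j-1)}*\psi_0^{*(n-j)}.
\label{Fn}
\end{equation}
By Eq.~(\ref{shift}), the terms with $j<n$ are
$O(\sigma t_0^{1+\alpha})\psi_0=o(1)C_0$. The term with $j=n$ contributes $-b$
if $n=1$. If $n\ge2$, it is $O(h^2)$ and vanishes for $t\ge n(t_0+1)$. For
each fixed $n$ and all $t\ge t_0$ this gives
\begin{equation}
\chi_n^h(t)=[1+o(1)]\,C_0(t)+(\delta_{n0}-\delta_{n1})\,b(t)+e_n(t),
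\label{small}
\end{equation}
where $e_n=O(h^2)$, and $e_n(t)=0$ for $t\ge(n+1)(t_0+1)$. For $t\le t_0$ one
has simply $\chi_n^h=\chi_n^0$. To leading order, the spike transfers the
weight $b(t)$ from one step back to zero steps.

At a time $t_*$ where $b(t_*)=h$ we can control all $n$ together. Since
$t_*<2t_0$, only $j=1$ contributes to Eq.~(\ref{Fn}). Moreover,
$0\le b*\psi_0^{*k}(t_*)\le hF_k^0(\sigma)\le h[\sigma\psi_0(0)]^k$. Summing
over $n$, we get for fixed $r>0$
\begin{equation}
P_d^h(r,t_*)=P_d^0(r,t_*)-h\,[W_1(r)-W_0(r)]+O(h\sigma).
\label{top}
\end{equation}

We can now prove (i). In one dimension $W_1-W_0=(r-1)e^{-r}/4$, which is
positive at $r=2$. Summation by parts and Eq.~(\ref{markov}) give
\[
P_1^0(2,t_*)=O\Big(\sum_{n\ge0}\frac{\min\{1,(n+1)\varepsilon\}}{(n+1)^{3/2}}\Big)
=O(\varepsilon^{1/2})=o(H).
\]
By Eq.~(\ref{top}), $P_1^H(2,t_*)<0$, and hence $h_1<H$. Integrating out one
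coordinate in Eq.~(\ref{W}) yields
\begin{equation}
P_d^h(r,t)=\int_{-\infty}^\infty P_{d+1}^h\big(\sqrt{r^2+z^2},t\big)\,dz,
\label{marginal}
\end{equation}
so $h_{d+1}\le h_d$. The equivalence of (a) and (c) shows that
$h_d\to h_\infty$.

To see that the inequalities are strict, fix a large $t_0$, which need not
depend on $d$, and put $t_1=m(t_0+1)$. For $t\le t_0$ and for $t\ge t_1$, all
$\chi_n^h$ with $h\le H$ are nonnegative, by Eqs.~(\ref{large}) and
(\ref{small}). Only the compact set $t_0\le t\le t_1$, $0\le h\le H$ remains.

On this set $\chi_1^h,\dots,\chi_{m-1}^h$ are bounded, and $\chi_n^h\ge0$ for
$n\ge m$. Both $\chi_0^h=C_h$ and $\chi_m^h=C_h*\psi_h^{*m}$ are at least
$C_0(t_1)F_m^0(t_0)>0$. In Eq.~(\ref{series}) the term $n=m$ therefore
dominates all negative terms at large $r$. If $d\ge2$, the term $n=0$ does so
at small $r$. Consequently there are $r_0$ and $r_1$, independent of $t$ and
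$h$, such that $P_d^h>0$ outside $[r_0,r_1]$. Here $r_0>0$ for $d\ge2$, and we
take $r_0=0$ for $d=1$.

Now let $h=h_{d+1}<H$. The integrand in Eq.~(\ref{marginal}) is nonnegative,
and it is strictly positive for large $|z|$ by the preceding argument in
dimension $d+1$. Thus $P_d^h$ is strictly positive on the compact rectangle
$[r_0,r_1]\times[t_0,t_1]$. By continuity it stays positive there when $h$ is
slightly increased. This proves $h_d>h_{d+1}$. By the definition of $h_{d+1}$,
some height between the two thresholds gives negative values in dimension
$d+1$. The remaining claim $h_\infty>0$ follows from (ii).

Let us turn to (ii). For $3\le d\le\infty$ the sum $G(r)=\sum_nW_n(r)$ is
finite. It equals $1$ for $d=\infty$, and otherwise it is the Newtonian
potential $\Gamma(\nu)r^{-2\nu}/(4\pi^{d/2})$. Define
\begin{equation}
\frac1{c_d}=\max_{r>0}\frac{W_1(r)-W_0(r)}{G(r)}.
\label{ratio}
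\end{equation}
For finite $d$ this is Eq.~(\ref{cd}). For $d=3$ the ratio is
$(r/2-1)e^{-r}$, with maximum $e^{-3}/2$ at $r=3$. For $d=\infty$ it is
$(r-1)e^{-r}$, with maximum $e^{-2}$ at $r=2$.

For the upper bound take $h=c\varepsilon$ with $c>c_d$. Summation by parts and
Eq.~(\ref{markov}) bound the terms with $n\ge N$ in $P_d^0(r,t_*)$ by a
constant times $\varepsilon N^{-1/2}$ in total. For each fixed $n$ we have
$\chi_n^0(t_*)/\varepsilon\to1$. Equation (\ref{top}) then gives
\[
P_d^h(r,t_*)/\varepsilon\ \longrightarrow\ G(r)-c\,[W_1(r)-W_0(r)].
\]
This is negative at the maximizing $r$, so $h_d\le c\varepsilon$ for
large $t_0$.

For the lower bound take $0<c<c'<c_d$. There is an $N\ge m$ such that
\begin{equation}
\sum_{n<N}W_n(r)\ge c'\,[W_1(r)-W_0(r)]\qquad\text{for all }r>0.
\label{dini}
\end{equation}
Indeed, $W_0>W_1$ for small $r$ and $W_2>c'W_1$ for large $r$. On the compact
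interval in between, $G>c'(W_1-W_0)$, and the partial sums converge uniformly
to $G$ by Dini's theorem.

If $h\le c\varepsilon$, the terms $e_n$ with $n<N$ in Eq.~(\ref{small}) are
$O(\varepsilon^2)$. They are supported where $C_0$ is of order $\varepsilon$,
and so are $o(1)C_0$. The terms with $n\ge N$ in Eq.~(\ref{series}) are
nonnegative by Eq.~(\ref{large}). Uniformly in $r>0$ and $t\ge t_0$ we thus have
\[
\frac{P_d^h(r,t)}{C_0(t)}\ge[1-o(1)]\sum_{n<N}W_n(r)
-\frac{b(t)}{C_0(t)}\,[W_1(r)-W_0(r)].
\]
Since $0\le b/C_0\le c+o(1)$, Eq.~(\ref{dini}) makes the right-hand side
nonnegative for large $t_0$. Hence $h_d\ge c\varepsilon$, which proves (ii).

Let us finally consider the modified form and prove (iii). Its kernel is
$\Phi_h=\sum_{n\ge0}\psi_h^{*n}$. For the unperturbed walk
$\Phi_0=\delta+\psi_0*\Phi_0$. The second term is bounded, because
$\psi_0=O(C_0)$ and $C_0*\Phi_0=1$. For $t<2t_0$ no term of higher than first
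order in $g$ contributes, so $\Phi_h=\Phi_0+g*\Phi_0*\Phi_0$. Inside the spike
this gives
\[
\Phi_h(t)=-b'(t)+O(1),\qquad\psi_h(t)=-b'(t)+O(1).
\]
As $\max b'\ge ht_0^3$, both functions take negative values once
$h\ge At_0^{-3}$ with $A$ large enough. If a power $\varphi^\beta$ with
$\beta>0$ were Bernstein, then $\tilde\Phi_h=(\varphi^\beta)^{-1/\beta}$ would
be CM, being a CM function of a Bernstein function. This is a contradiction,
and (iii) follows. The free mean squared displacement equals
$2d\int_0^t\Phi_h$, so it decreases on an interval of time, although the
solution is a probability density at every instant.

One might suspect that this effect needs a bounded symbol, for which the
solution makes an instantaneous initial step. It persists, however, when an
ordinary derivative $\gamma\,\partial P/\partial t$ is added to the left-hand
side of Eq.~(\ref{normal}). The symbol is then $\varphi+\gamma u$, and
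Eq.~(\ref{poisson}) becomes
\[
\tilde T(\tau,u)=e^{-\gamma\tau u}e^{-\tau}\sum_{n\ge0}\frac{\tau^n}{n!}
\left[\tilde\chi_n^h(u)+\gamma\,\tilde\psi_h^{\,n}(u)\right].
\]
Fix a large $t_0$ and take $h=\varepsilon/2$. The combination
$\chi_n^h+\gamma\psi_h^{*n}$ is nonnegative if $n=0$, $n\ge m$ or $t\le t_0$.
In the remaining cases $\chi_n^h\ge C_0/3$ by Eq.~(\ref{small}), while
$|\psi_h^{*n}|$ is bounded by a multiple of $C_0$ which depends on $t_0$. The
equation is therefore safe for small $\gamma>0$. For all sufficiently small
$\gamma$ the function $1/(\varphi+\gamma u)$ is not CM, since its limit
$1/\varphi$ is not. Thus even for unbounded symbols, neither the Bernstein
condition nor its square-root version on the line is necessary.

In summary, we have characterized the kernels for which the normal and the
modified kinetic equations give nonnegative solutions for all Markovian
generators. They are the limits of signed Montroll--Weiss schemes obeying the
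finite set of conditions (\ref{test}), whose first order is the CTRW
condition. A single harmonic potential separates them from all other kernels.
The safe class contains non-monotone kernels $C$ and sign-changing kernels
$\Phi$, and for spiked power laws we have found its boundary with the sharp
asymptotic constant. For free diffusion the admissible kernels form a strictly
decreasing sequence of classes as the dimension grows, and the safe class is
their intersection. These results concern one-time distributions, which are
all that the kinetic equations determine.

\noindent\emph{Note on earlier ideas.} The test (\ref{test}) uses the known
fact that convolution powers and exponentials of a signed measure can be
nonnegative. For exponentials this goes back to P. L\'evy, Ann. Sci. \'Ec.
Norm. Sup\'er. \textbf{54}, 231 (1937); see also A. Lindner, L. Pan and
K. Sato, Trans. Amer. Math. Soc. \textbf{370}, 8483 (2018). For powers of
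polynomials see W. Bergweiler and A. Eremenko, Ann. Acad. Sci. Fenn. Math.
\textbf{40}, 375 (2015), and the earlier work of V. De Angelis. The polynomial
in our first example is of a type familiar in that literature.

\end{document}
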